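\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\EMDuT}{\mathrm{EMDuT}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\interior}{\operatorname{int}}

\title{The Exponent of Earth Mover's Distance under Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
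\maketitle

\begin{abstract}
The Earth Mover's Distance under Translation (EMDuT) is the least total length of a matching between two point sets when one of them may be translated. For the $L_1$ and $L_\infty$ metric in $\R^d$, Bringmann, Staals, W\k{e}grzycki and van Wordragen gave an $\tOh(n^{2d+2})$-time algorithm and asked for the least $c$ such that time $n^{cd+o(d)}$ suffices.

We show that the answer is $c=2$, assuming either the $k$-Orthogonal Vectors Hypothesis or that exhaustive search is essentially optimal for satisfiability of general Boolean formulas. For every $d\ge2$ and every rational polyhedral norm, we rule out time $\Oh(n^{2d-\delta})$, even for sets of equal size, and we give an $\tOh(n^{2d+1})$-time algorithm. For weighted point sets we close the remaining gap: under either assumption, the optimal exponent is exactly $2d+1$.
\end{abstract}

\section{Introduction}

\paragraph{Earth Mover's Distance (EMD).}
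Fix a constant dimension $d$ and a norm on $\R^d$. For blue points $B$ and red points $R$ with $m=|B|\le|R|=n$, let
\[
\EMD(B,R)=\min_{\text{injective }\phi\colon B\to R}\ \sum_{b\in B}\|b-\phi(b)\|.
\]
The case $m=n$ is called \emph{symmetric} and the general case \emph{asymmetric}. In the \emph{weighted} problem, $B$ and $R$ are multisets whose multiplicities are written in binary, and $n$ counts distinct points. This is the transportation problem with integer masses.

We consider \emph{polyhedral} norms, by which we mean norms $\|x\|=\max_{u\in U}u\cdot x$ for a fixed finite set $U\subset\Z^d$. Both $L_1$ and $L_\infty$ are of this form.

\paragraph{Earth Mover's Distance under Translation (EMDuT).}
To compare shapes regardless of their location, Cohen and Guibas~\cite{CG} proposed the measure
\[
\EMDuT(B,R)=\min_{\tau\in\R^d}\EMD(B+\tau,R).
\]
Approximation algorithms are due to Klein and Veltkamp~\cite{KV} and Cabello et al.~\cite{CGKR}. Eppstein et al.~\cite{EKSS} solved the symmetric planar problem for $L_1$ and $L_\infty$ exactly in time $\Oh(n^6\log^3n)$.

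The closest work to ours is by Bringmann, Staals, W\k{e}grzycki and van Wordragen~\cite{BSWW}. They obtained tight bounds on the line. For $L_1$ and $L_\infty$ in $\R^d$ they achieved time $\Oh(m^dn^{d+2}\log^{d+2}n)$, and they excluded time $n^{o(d)}$ under the Exponential Time Hypothesis (ETH). Their reduction turns $k$-Clique on $N$ vertices into about $N^2$ points in dimension at least $k$, so it cannot give a bound above $n^{d/2}$. They left open the optimal constant $c$ in a running time $n^{cd+o(d)}$. Related questions have been studied for the Hausdorff distance~\cite{BN,ABGK} and the Chamfer distance~\cite{HZZ} under translation.

\subsection{Our Results}

Throughout, $d\ge2$ and the polyhedral norm are arbitrary but fixed, and $\tOh$ hides polylogarithmic factors. The hypotheses are stated in Section~\ref{sec:prelim}. We use neither ETH nor its strong form for bounded-width CNFs, since recent preprints report that ETH is false (see~\cite{SH,RingCSP}).

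\paragraph{EMDuT for point sets.}
We determine the exponent up to an additive $1$ in every dimension.

\begin{theorem}[Lower Bound, Symmetric]\label{thm:lb}
Assume the $k$-OV Hypothesis or Formula-SETH. Then for no $\delta>0$ can $\EMDuT(B,R)$ be computed in time $\Oh(n^{2d-\delta})$ for sets $B,R\subset\R^d$ with $|B|=|R|=n$. More generally, there is no $(1+\eps)$-approximation algorithm with running time $\Oh(n^a/\eps^b)$ for constants $a,b\ge0$ with $a+4b<2d$.
\end{theorem}

\begin{theorem}[Algorithm, Asymmetric]\label{thm:alg}
For sets $B,R\subset\R^d$ with $m=|B|\le|R|=n$, one can compute $\EMDuT(B,R)$ deterministically in time $\tOh(m^{d+1}n^d)$ on the Real RAM.
\end{theorem}

Hence $c=2$ in the question of~\cite{BSWW}. In the plane, the upper bound drops from $\tOh(n^6)$ to $\tOh(n^5)$. The lower bound rises to $n^{4-o(1)}$ from the bound $n^{2-o(1)}$ that~\cite{BSWW} proved for the asymmetric problem.

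For the lower bound, we show that planar layered flow networks can be simulated by point sets. Each of $d$ linear forms of $\tau$ encodes two choices among $n$ alternatives, as the translation does in the one-dimensional reduction of~\cite{BSWW}. The networks let us evaluate an arbitrary formula in these $2d$ choices without using additional dimensions. The algorithm sweeps the lines of the arrangement from~\cite{EKSS,BSWW} while maintaining a dual solution, at amortized cost $\tOh(m)$ per vertex.

\paragraph{EMDuT for weighted point sets.}
Here our exponents match.

\begin{theorem}[Tight Bound, Weighted]\label{thm:weighted}
For multisets $B,R\subset\Z^d$ with $n$ distinct points and $L$-bit coordinates and multiplicities, $\EMDuT(B,R)$ can be computed in time $n^{2d+1+o(1)}L^{\Oh(1)}$. Assuming the $k$-OV Hypothesis or Circuit-SETH, it cannot be computed in time $n^{2d+1-\delta}L^{\Oh(1)}$ for any $\delta>0$, even if $B$ and $R$ have equal total mass.
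\end{theorem}

The upper bound follows quickly from almost-linear-time minimum-cost flow~\cite{flow}. For the lower bound, the translation makes $2d$ choices, and the optimal flow tests all $n$ values of one further choice at once.

\subsection{Open Problems}

\paragraph{Unit masses.}
A factor $n$ remains between Theorems~\ref{thm:lb} and~\ref{thm:alg}, and we were unable to remove it. By Theorem~\ref{thm:weighted}, an algorithm with a smaller exponent would have to exploit that the masses are small.

\paragraph{Unbalanced sets.}
Our hard instances have $m=n$. What is the optimal running time when $m$ is much smaller than $n$?

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Hidden constants depend on $d$ and the norm. We assume that every $u\in U$ defines a facet of the unit ball, so $U=-U$.

\begin{hypothesis}[$k$-OV Hypothesis, see~\cite{ABDN}]
For no $k\ge2$ and $\delta>0$ can one decide in time $n^{k-\delta}D^{\Oh(1)}$, given $k$ sets of $n$ vectors in $\{0,1\}^D$, whether some choice of one vector per set has coordinatewise product zero.
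\end{hypothesis}

\begin{hypothesis}[Formula-SETH and Circuit-SETH, cf.~\cite{AHVW,AB}]
For no $\delta>0$ can satisfiability of De Morgan formulas (respectively, Boolean circuits) with $N$ variables and size $s$ be decided in time $2^{(1-\delta)N}s^{\Oh(1)}$.
\end{hypothesis}

Formula-SETH implies Circuit-SETH. Neither restricts $s$ to be linear in $N$, and the $k$-OV Hypothesis does not restrict $D$ to be logarithmic in $n$. We know of no refutation of any of the three.

We reduce from two intermediate problems. Consider variables $x_1,\dots,x_k\in\{0,\dots,n-1\}$. A \emph{literal} is a condition $x_i\in S$ for an explicitly given set $S$. The problem \emph{$k$-Formula} asks whether an AND/OR formula with $s$ literals as leaves is satisfiable. The problem \emph{$k$-Circuit} asks the same for a Boolean circuit of size $s$ with literals as inputs. After propagating constants, we may assume that no set $S$ is empty or full.

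\begin{fact}\label{fact:hyp}
Let $k\ge2$ and $\delta>0$. Under the $k$-OV Hypothesis or Formula-SETH, $k$-Formula cannot be solved in time $n^{k-\delta}s^{\Oh(1)}$. The same holds for $k$-Circuit under the $k$-OV Hypothesis or Circuit-SETH.
\end{fact}
\begin{proof}
An instance of $k$-OV is the AND over $j\in[D]$ of the OR over $i\in[k]$ of the literal ``vector $x_i$ of the $i$th set is zero in coordinate $j$''. Given a formula or circuit with $N$ variables, split the variables into $k$ blocks, set $n=2^{\lceil N/k\rceil}$, and let $x_i$ encode the $i$th block. Every Boolean variable and its negation become literals. In a formula, we push all negations to the leaves.
\end{proof}

\section{Lower Bounds}

In this section an \emph{assignment} is a tuple $x\in\{0,\dots,n-1\}^{2d}$. Both reductions go through the following objects.

\begin{definition}[Network]
A \emph{network} of length $h$ is a simple directed graph whose nodes are partitioned into linearly ordered layers $V_0,\dots,V_h$. The layer $V_0$ consists of a source and $V_h$ of a sink. Every arc leads from a layer to the next, and the arcs leaving one layer form a \emph{gap}. Arcs do not cross: no gap contains arcs $(a,b)$ and $(a',b')$ with $a<a'$ and $b>b'$. The \emph{width} is the largest size of a layer.

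Each inner node has a \emph{capacity} in $\Z_{>0}\cup\{\infty\}$ and a \emph{price} in $\Z_{\ge0}$, by default $\infty$ and $0$. An arc may be \emph{guarded} by a literal. A gap is guarded if one of its arcs is.
\end{definition}

Flows are integral and respect the capacities. Each unit pays the prices of the nodes that it visits. A network $N$ comes with a \emph{demand} $Q\ge1$ such that a flow of value $Q$ exists when guards are ignored. Let $\val_N(x)\in\Z_{\ge0}\cup\{\infty\}$ be the least cost of a flow of value $Q$ that avoids all arcs whose guard is false under $x$.

\begin{lemma}[Network Lemma]\label{lem:network}
Suppose we are given an integer $\theta\ge0$ and $J$ networks, each with length at most $h$, width at most $W$, demand at most $Q$, prices at most $\pi$, and at most $\gamma$ guarded gaps. Then we can construct multisets $B,R\subset\R^d$ with $|B|=|R|$ and a number $\Theta$ such that
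\begin{itemize}
\item $\EMDuT(B,R)\le\Theta$ if some assignment $x$ has $\sum_N\val_N(x)\le\theta$, and
\item $\EMDuT(B,R)\ge\Theta+2$ otherwise.
\end{itemize}
The number of distinct points and the number of arithmetic operations are $\Oh(X)$, where $X=J(n\gamma W+hW^3)$. With multiplicity, there are $\Oh(QX)$ points. All coordinates have a common constant denominator and are polynomially bounded in $n,J,h,W,Q,\pi,\theta$.
\end{lemma}

Sections~\ref{sec:draw} to~\ref{sec:combine} prove this lemma, and Sections~\ref{sec:unit} and~\ref{sec:mass} apply it.

\subsection{Drawing a Network}\label{sec:draw}

Fix $u\in U$ and define the \emph{excess} $\ex(q)=\|q\|-u\cdot q$. It is nonnegative, positively homogeneous, $2$-Lipschitz, and integral on $\Z^d$. It vanishes exactly on the cone $K$ spanned by the facet of the unit ball with normal $u$.

The cone $K$ is full-dimensional and pointed. Hence it has $d$ facets with linearly independent normals $u-u_1,\dots,u-u_d$, where $u_i\in U$ defines a neighboring facet of the unit ball. Let $\ell_i(q)=(u-u_i)\cdot q/2$, so that $\ell=(\ell_1,\dots,\ell_d)$ is invertible. Let $w_i$ be an integer vector in the relative interior of the $i$th of these facets of $K$. It is nonzero because $d\ge2$. Only $u$ and $u_i$ attain the norm of $w_i$, so
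\begin{equation}\label{eq:ridge}
\ell_i(w_i)=0,\qquad\text{and}\qquad \ex(q)=|\ell_i(q)|-\ell_i(q)\quad\text{for all $q$ near $w_i$.}
\end{equation}
As $u\cdot w_i>0$, the forms $u$ and $\ell_i$ are independent. So there is a rational vector $o_i$ with
\begin{equation}\label{eq:o}
\ell_i(o_i)=2u\cdot o_i=1.
\end{equation}
For $L_1$, for example, we can take $u=(1,\dots,1)$, $\ell_i(q)=q_i$ and $w_i=u-e_i$.

Choose integer vectors $p\ne0$ and $v$ with $u\cdot p=0$ and $v\pm p\in\interior K$. Choose an integer $G\ge2$ such that $v+ap\notin K$ and $w_i+ap\notin K$ for all $i$ and all real $a$ with $|a|\ge G-1$. This is possible because adding $ap$ leaves the product with $u$ unchanged, while the norm tends to infinity.

\paragraph{Wires.}
Replace every arc $(y,y')$ of every guarded gap by a path $y,y_0,y_1,\dots,y_d,y'$, called a \emph{wire}. The arc $(y_{i-1},y_i)$ is a \emph{reading arc of type $i$}. All other arcs of the network are \emph{plain}. A gap has at most $2W$ arcs, since they do not cross. So length and width grow by constant factors, and we keep denoting them by $h$ and $W$.

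\begin{lemma}\label{lem:draw}
By subdividing plain arcs, we can obtain a network with $\Oh(hW^3)$ nodes and polynomially bounded positions $P(y)\in\Z^d$ with the following property. Let $y\ne y'$ be nodes in layers $j$ and $j'\le j+1$, and let $\Delta=P(y')-P(y)$. Then $\Delta\in\interior K$ if $(y,y')$ is a plain arc, $\Delta=w_i$ if it is a reading arc of type $i$, and $\Delta\notin K$ otherwise.
\end{lemma}
\begin{proof}
Let $H=WG$ and $E=2HG$. Each existing layer receives an origin $O\in\Z^d$, and its $a$th node is placed at $O+aEp$. After a gap of reading arcs of type $i$, the next origin is $O+w_i$. The choice of $G$ gives the property for this gap.

After a plain gap, the next origin is $O+(2H+T)v$, where $T=2WE$. We subdivide the arc from the $a$th node to the $b$th node by nodes at
\[
O+(H+k)v+q_kp\qquad(k=0,\dots,T).
\]
Here $q_0=aE+bG$, and $q_k$ moves in unit steps to $bE+aG$ and then stays there.

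In the first new gap, the subdivided arc has $\Delta=Hv+bGp\in\interior K$, because $bG\le H$. Starting from any other node, the coefficient of $p$ has absolute value at least $E-H\ge HG$, so $\Delta\notin K$. The last new gap is symmetric.

Two different arcs have values $q_0$ at least $G$ apart and values $q_T$ at least $G$ apart. These come in the same order, because the arcs do not cross. Since $q_k$ is the median of $q_0-k$, $q_T$ and $q_0+k$, their values $q_k$ are at least $G$ apart for all $k$. So in the remaining gaps $\Delta=v+a'p$, with $|a'|\le1$ for arcs and $|a'|\ge G-1$ for non-arcs, as required.

Finally, all positions are distinct, and $u\cdot P$ is constant on each layer and increases from layer to layer. Thus $j'\le j$ implies $\Delta\ne0$ and $u\cdot\Delta\le0$, so $\Delta\notin K$.
\end{proof}

\subsection{Network Gadgets}

Consider one drawn network $N$, with length $h'$ and demand $Q$. We assign points to its nodes. The source has $Q$ blue points and the sink has $Q$ red points. Each wire node $y_0,\dots,y_d$ has $nQ$ points of each color. Any other node has $\min\{Q,\text{capacity}\}$ points of each color. Let $M$ be the number of blue points, which equals the number of red points. For a sufficiently large constant $c$, set
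\[
\sigma=2(\theta+1),\qquad\rho=c(\sigma n^2+\pi),\qquad\lambda=cM\rho,\qquad\Lambda=ch'\lambda .
\]
Let $\hat v=v/\|v\|$, so $u\cdot\hat v=1$. A red point $r$ and a blue point $b$ of a node $y$ in layer $j$ are placed at
\[
r=\Lambda P(y)+j\lambda\hat v+\off(r),\qquad b=\Lambda P(y)+(j+1)\lambda\hat v+\off(b).
\]
The offsets are zero, with the following exceptions.
\begin{itemize}
\item \textbf{Prices.} The red points of a node with price $\pi'>0$ have offset $(\pi'/2)\hat v$.
\item \textbf{Guards.} Let $S_1\times\dots\times S_{2d}$ be the set of assignments that satisfy the guard of a wire $e$, or all assignments if $e$ has no guard. For $i\in[d]$, the blue points of $y_{i-1}$ have offsets $-\alpha o_i$ with $\alpha\in\sigma S_{2i-1}$. The red points of $y_i$ have offsets $\beta o_i$ with $\beta\in\sigma nS_{2i}$. Every such $\alpha$ and $\beta$ is used at least $Q$ times.
\end{itemize}
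All offsets have norm at most $\rho$. Call the resulting multisets $B_N$ and $R_N$.

We encode an assignment $x$ by the point $t(x)\in\sigma\Z^d$ with $t(x)_i=\sigma(x_{2i-1}+nx_{2i})$. For a wire $e$ and $t\in\R^d$, let $\delta_e(t)$ be the $L_1$ distance from $t$ to the product set $t(S_1\times\dots\times S_{2d})$. Let $g_N(t)$ be the least cost of a flow of value $Q$ when guards are ignored, but each unit pays an additional $\delta_e(t)$ for every wire $e$ that it uses.

\begin{lemma}\label{lem:gadget}
For $\|\tau\|\le\rho$ we have $\EMD(B_N+\tau,R_N)=C_N+\lin_N(\tau)+g_N(\ell(\tau))$. Here $C_N$ is an explicit constant, and $\lin_N$ is a linear form that does not depend on the offsets.
\end{lemma}
\begin{proof}
Let $b$ belong to a node $y$ in layer $j$, and $r$ to a node $y'$ in layer $j'$. Put $\Delta=P(y')-P(y)$ and $\xi=\off(r)-\off(b)-\tau$. Then $\|\xi\|\le3\rho$ and
\[
r-b-\tau=\Lambda\Delta+(j'-j-1)\lambda\hat v+\xi .
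\]
Define the reduced cost $\tilde c(b,r)=\ex(r-b-\tau)+2\lambda(j'-j-1)$. The length of a perfect matching equals its reduced cost, minus $Mu\cdot\tau$, plus a constant independent of the matching and of $\tau$. Call $(b,r)$ \emph{good} if $y=y'$ or $(y,y')$ is an arc. Lemma~\ref{lem:draw} gives the following.
\begin{itemize}
\item If $y=y'$, then $r-b-\tau\in-K$ has excess $2\lambda-2u\cdot\xi$, so $\tilde c=-2u\cdot\xi$.
\item If $(y,y')$ is a plain arc, then $(u-u')\cdot\Delta\ge1$ for all $u'\in U\setminus\{u\}$. Hence $r-b-\tau\in K$ and $\tilde c=0$.
\item If $(y,y')$ is a reading arc of type $i$, then $\tilde c=|\ell_i(\xi)|-\ell_i(\xi)$ by~\eqref{eq:ridge}.
\item Otherwise $\tilde c\ge2\lambda$. This is immediate if $j'\ge j+2$. If $j'\le j+1$, then $\ex(\Delta)\ge1$, so $\tilde c\ge\Lambda-4h'\lambda-6\rho\ge2\lambda$.
\end{itemize}

Every inner node has equally many points of both colors. So in a perfect matching of good pairs, the pairs on arcs form a flow of value $Q$. Conversely, every flow of value $Q$ extends to such a matching, by matching the unused points within their nodes. In particular, such a matching exists. Good pairs have $|\tilde c|\le6\rho$, and $2\lambda>12M\rho$. Thus every optimal matching consists of good pairs.

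Such a matching has exactly $Q$ pairs in each gap and $M-h'Q$ pairs inside nodes. The sum of $\off(r)-\off(b)$ over all pairs does not depend on the matching. So the pairs inside nodes have total reduced cost
\[
\text{const}+2(M-h'Q)\,u\cdot\tau+\sum_{(b,r)\text{ on arcs}}2u\cdot(\off(r)-\off(b)).
\]
Charge each term of the last sum to its pair. A pair on a plain arc then pays exactly the price of the head of the arc. Let $t=\ell(\tau)$. By~\eqref{eq:o}, a pair on a reading arc of type $i$ with offsets $-\alpha o_i$ and $\beta o_i$ pays
\[
|\alpha+\beta-t_i|-(\alpha+\beta-t_i)+(\alpha+\beta)=|\alpha+\beta-t_i|+t_i .
\]
The terms $t_i$ sum to $Qt_i$ in each such gap, and we include them in $\lin_N$. Every offset has at least $Q$ copies, so all units on a reading arc can use the best $\alpha$ and $\beta$. The $d$ reading arcs of a wire $e$ therefore cost $\delta_e(t)$ per unit. Minimizing over flows gives $g_N(t)$.
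\end{proof}

\subsection{Proof of the Network Lemma}\label{sec:combine}

\paragraph{Cancelling the linear term.}
For each network $N$, build a second gadget with $-\sigma$ in place of $\sigma$ in the offsets. Its cost is $C'_N+\lin_N(\tau)+g_N(-\ell(\tau))$. Reflect all its points through the origin, which replaces $\tau$ by $-\tau$. For $\|\tau\|\le\rho$, the two gadgets of $N$ together now cost $C_N+C_N'+2g_N(\ell(\tau))$.

\paragraph{Confining the translation.}
Let $M^*$ be the number of blue points in all these gadgets. Add a gadget with $2M^*$ blue points at $0$ and $M^*$ red points at each of $\pm(\rho/2)\hat v$. Its cost is at least $M^*\max\{\rho,2\|\tau\|\}$. It equals $M^*\rho$ if $(\rho/2)\hat v\pm\tau\in K$. By the choice of $\rho$, this holds whenever $\ell(\tau)=t(x)$ for an assignment $x$.

Let $f(\tau)$ be the total cost of all gadgets. For $\|\tau\|>\rho$ we have
\[
f(\tau)-f(0)\ge-M^*\|\tau\|+2M^*\|\tau\|-M^*\rho>0 .
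\]
For $\|\tau\|\le\rho$ we have $f(\tau)\ge C+2\sum_Ng_N(\ell(\tau))$ for an explicit constant $C$, with equality if $\ell(\tau)=t(x)$. Set $\Theta=C+2\theta$.

\paragraph{Equivalence.}
If $\sum_N\val_N(x)\le\theta$, then $\tau=\ell^{-1}(t(x))$ has $f(\tau)\le\Theta$. Conversely, let $\min f<\Theta+2$. Then some $t$ has $\sum_Ng_N(t)<\theta+1=\sigma/2$. Every wire $e$ used by the corresponding flows has $\delta_e(t)<\sigma/2$. At most one assignment $x$ has $\|t-t(x)\|_1<\sigma/2$, so a single assignment satisfies the guards of all used wires. The prices paid sum to an integer below $\theta+1$. Hence $\sum_N\val_N(x)\le\theta$.

\paragraph{Combining the gadgets.}
We place the gadgets far apart, as in the Gadget Combination Lemma of~\cite{BSWW}. Suppose they have $M'$ blue points in total and all points have norm at most $A$. Translate both colors of the $i$th gadget by $i(2M'+7)A\hat v$, and let $B,R$ be the unions. Clearly $\EMDuT(B,R)\le\min f\le2M'A$.

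Each gadget is balanced, so the shifts cancel in $\sum r-\sum b$. Every matching at $\tau$ thus costs at least $\|\sum r-\sum b-M'\tau\|\ge M'(\|\tau\|-2A)$. So an optimal $\tau$ has norm at most $4A$. For such $\tau$, a pair from different gadgets costs more than $2M'A$. Hence $\EMDuT(B,R)=\min f$. The size bounds follow from Lemma~\ref{lem:draw}, since each network has $\Oh(\gamma W)$ wire nodes. \qed

\subsection{Lower Bound for Point Sets}\label{sec:unit}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Given an instance of $2d$-Formula with $s$ leaves, we build a network recursively. A leaf becomes one arc guarded by its literal. For an AND, we identify the sink of one network with the source of the other. For an OR, we pad both networks with unguarded arcs to the same length, at least $2$. We then place them side by side and identify their sources and their sinks.

The result $N$ has length and width at most $s$. With demand $1$, we have $\val_N(x)=0$ if $x$ satisfies the formula and $\val_N(x)=\infty$ otherwise. Apply Lemma~\ref{lem:network} with $\theta=0$. This gives $ns^{\Oh(1)}$ points, counted with multiplicity. We make them distinct by moving each by at most $1/(8|B|)$, which changes $\EMDuT$ by at most $1/4$.

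In the construction, $\rho=\Oh(n^2)$ and $\Lambda\le n^3s^{\Oh(1)}$. Each gadget thus has diameter at most $n^3s^{\Oh(1)}$, and $\EMDuT(B,R)\le n^4s^{\Oh(1)}$. So a $(1+\eps)$-approximation with $1/\eps=n^4s^{\Oh(1)}$ decides the instance. An algorithm as in the theorem would solve $2d$-Formula in time $(n+n^{a+4b})s^{\Oh(1)}$, contradicting Fact~\ref{fact:hyp}.
\end{proof}

\subsection{Lower Bound for Weighted Point Sets}\label{sec:mass}

We evaluate a circuit on the digits of a flow value. Encoding gates by exponentially scaled flows goes back to Goldschlager, Shaw and Staples~\cite{GSS}. Our gadget is a nested Braess network, related to those in~\cite{Zadeh,DS,KW}. The difficulty is that the evaluation itself incurs a large cost that depends on the input. We make this cost constant by masking the gate values, as in garbled circuits~\cite{BMR}, and summing over a small family of masks.

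\paragraph{Folds.}
Let $N$ be an unguarded network that admits flows of every value, and let $\Cost_N(Y)$ be the least cost of a flow of value $Y$.

\begin{lemma}[Fold]\label{lem:fold}
Let $a\ge\beta\ge1$ and $\kappa\ge1$ be integers, and let $\Cost_N$ be $\kappa$-Lipschitz. By increasing the length by $4$ and the width by at most $2$, we obtain a network $N'$ such that $\Cost_{N'}$ is $5\kappa$-Lipschitz and
\[
\Cost_{N'}(Y)=\begin{cases}\Cost_N(Y)&\text{if }Y\le a,\\ \Cost_N(Y-2\beta)+4\kappa(Y-a)-2\kappa\beta&\text{if }Y\ge a+\beta.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be the source and sink of $N$. Join a new source to $y$ through two parallel nodes, one of capacity $a$ and one of price $2\kappa$. Join $y'$ to a new sink in the same way. Add a path from the new source to $y'$ that runs to the right of all other nodes, and a path from $y$ to the new sink that runs to their left. One node on each path has capacity $\beta$ and price $\kappa$. No arcs cross.

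If the two paths carry $k,k'\in[0,\beta]$ units, the least cost is $q(k)+q(k')+\Cost_N(Y-k-k')$, where $q(k)=\kappa k+2\kappa\max\{0,Y-k-a\}$. Let $k^*$ be the point of $[0,\beta]$ closest to $Y-a$. Then $q(k)=q(k^*)+\kappa|k-k^*|$. Moreover $Y\ge2k^*$, because $a\ge\beta$. So $k=k'=k^*$ is feasible, and it is optimal by the Lipschitz condition. This gives the formula. As functions of $Y$, the term $2q(k^*)$ is $4\kappa$-Lipschitz and $Y-2k^*$ is $1$-Lipschitz.
\end{proof}

In the second case we call the fold \emph{active}. It then charges $4\kappa(Y-a)-2\kappa\beta$ and passes on the value $Y-2\beta$.

\paragraph{Masked circuits.}
Consider an instance of $(2d+1)$-Circuit, and write its variables as $(x,z)$ with $z=x_{2d+1}$. Number the literals on $x$ by $1,\dots,D$ and the gates by $D+1,\dots,s$ in topological order, with output gate $s$. Adding dummies, we may assume that $D\ge2$, that every literal feeds a gate, and that every gate $j$ has two distinct predecessors $j',j''<j$. We treat a literal on $z$ as a gate whose function is a constant depending on $z$. So gate $j$ applies some function $F_j^z\colon\{0,1\}^2\to\{0,1\}$. Let $g_1,\dots,g_s$ be the values of all literals and gates under $(x,z)$.

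Identify $[s]$ with distinct vectors in $\mathbb F_2^{\lceil\log s\rceil}$, and let $\mathcal H$ be the family of affine maps from this space to $\mathbb F_2$. Then $|\mathcal H|=\Oh(s)$. For a uniformly random \emph{mask} $\eta\in\mathcal H$, any three of the bits $\eta_1,\dots,\eta_s$ are independent and uniform. Given $\eta$, put $\hat g_i=g_i\oplus\eta_i$ and $c_j=1+2\hat g_{j'}+\hat g_{j''}\in[4]$. Define tables by $T_j(0)=0$ and
\[
T_j(1+2e+e')=F_j^z(e\oplus\eta_{j'},\,e'\oplus\eta_{j''})\oplus\eta_j\qquad(e,e'\in\{0,1\}).
\]
They depend on $\eta$ and $z$ but not on $x$, and $T_j(c_j)=\hat g_j$.

Give gate $j$ the weight $\omega_j=64^{s+1-j}$, and let $\Omega=64^{s+1}$. For $i<s$ let $A_i=\sum_{k:\,k'=i}2\omega_k+\sum_{k:\,k''=i}\omega_k$, and let $A_s=2$. The flow value before gate $j$ is processed will be
\[
Y_j=\Omega+c_j\omega_j+Z_j,\qquad\text{where}\quad Z_j=\sum_{k>j}\omega_k\bigl(1+2\hat g_{k'}\mathbf 1_{k'<j}+\hat g_{k''}\mathbf 1_{k''<j}\bigr).
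\]
Also let $Y_{s+1}=\Omega+2\hat g_s$. For every gate $j$ we then have
\begin{equation}\label{eq:digits}
0\le Z_j\le\omega_j/8,\qquad A_j\le\omega_j/16,\qquad Y_{j+1}=\Omega+Z_j+\hat g_jA_j .
\end{equation}

For each $\eta$ and $z$ we build a network $N_{\eta,z}$ of nested folds. Its core is a path with one node of price $\eta_s$. From the outside inwards, it has a fold $(j,e)$ for $j=D+1,\dots,s$ and, for each $j$, for $e=4,3,2,1$. This fold has the integer parameters
\[
a=\Omega+(e-\tfrac34)\omega_j,\qquad 2\beta=\omega_j-\bigl(T_j(e)-T_j(e-1)\bigr)A_j .
\]
The $i$th fold from the inside has $\kappa=5^{i-1}$. So $\Cost_{N_{\eta,z}}$ is $5^{4s}$-Lipschitz.

\begin{lemma}\label{lem:mask}
The average of $\Cost_{N_{\eta,z}}(Y_{D+1})$ over $\eta\in\mathcal H$ is $1-g_s$ plus a constant independent of $x$ and $z$.
\end{lemma}
\begin{proof}
Suppose that the value $Y_j$ reaches the folds of gate $j$. For $e>c_j$, the bounds~\eqref{eq:digits} give $Y_j\le a$, so fold $(j,e)$ does nothing. For $e\le c_j$, we claim that fold $(j,e)$ receives
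\[
Y=\Omega+e\omega_j+Z_j+(\hat g_j-T_j(e))A_j .
\]
This is true for $e=c_j$. Such a value satisfies $Y\ge\Omega+(e-\frac1{16})\omega_j\ge a+\beta$, since $\beta\le\frac{17}{32}\omega_j$. So the fold is active, and it passes on the same expression with $e-1$ in place of $e$. For $e=0$ this expression is $Y_{j+1}$. By induction, the core receives $\Omega+2\hat g_s$. Its average cost is $\Omega/2+1-g_s$.

Fold $(j,e)$ charges $\mathbf 1_{c_j\ge e}$ times an affine function of $\hat g_1,\dots,\hat g_j,T_j(e),T_j(e-1)$. The coefficients of this function do not depend on $x$, $z$ or $\eta$. Condition on $(\eta_{j'},\eta_{j''})$, or equivalently on $(\hat g_{j'},\hat g_{j''})$. This fixes $c_j$. By three-wise independence, every other $\hat g_i$ and each of $T_j(1),\dots,T_j(4)$ has conditional mean $1/2$. So the conditional mean of the charge is a function of $(\hat g_{j'},\hat g_{j''})$ alone. This pair is uniformly distributed, so the average charge does not depend on $x$ or $z$.
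\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weighted}]
For each $\eta\in\mathcal H$ we build a network $N_\eta$. First compose the $n$ networks $N_{\eta,z}$ in series. Then add a new source, joined to the start of this chain through $D+1$ parallel nodes. For $i\le D$, the $i$th node has capacity $A_i$, and its incoming arc is guarded by the literal expressing $\hat g_i=1$. The last node has capacity $\Omega+\sum_j\omega_j$ and no guard. The demand $Q$ is the sum of these capacities. Finally, add a path from the source to the sink, to the right of all other nodes, with one node of price $\Pi=n5^{4s}$.

Under an assignment $x$, the capacity available for entering the chain is $\Omega+\sum_j\omega_j+\sum_{i\le D}\hat g_iA_i=Y_{D+1}$. The cost of the chain is $\Pi$-Lipschitz, so it is optimal to use all of this capacity. Thus
\[
\val_{N_\eta}(x)=\Pi\,(Q-Y_{D+1})+\sum_z\Cost_{N_{\eta,z}}(Y_{D+1}).
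\]
The average of $Y_{D+1}$ over $\eta$ does not depend on $x$. By Lemma~\ref{lem:mask},
\[
\sum_{\eta\in\mathcal H}\val_{N_\eta}(x)=C_0+|\mathcal H|\cdot\bigl|\{z:\text{the circuit rejects }(x,z)\}\bigr|
\]
for a constant $C_0$. We compute $C_0$ with $ns^{\Oh(1)}$ operations, by evaluating the circuit and the fold charges for a single $x$. Set $\theta=C_0+|\mathcal H|(n-1)$. The sum is at most $\theta$ for some $x$ if and only if the circuit is satisfiable.

We have $\Oh(s)$ networks of length $\Oh(ns)$ and width $\Oh(s)$, each with one guarded gap. After scaling by a constant, Lemma~\ref{lem:network} gives an integer instance with $\Oh(ns^5)$ distinct points and $L=\Oh(s+\log n)$. An algorithm with exponent $2d+1-\delta$ would therefore contradict Fact~\ref{fact:hyp}.
\end{proof}

\section{Algorithms}

Following~\cite{EKSS,BSWW}, consider the $\Oh(mn)$ hyperplanes $\{\tau:(u-u')\cdot(r-b-\tau)=0\}$ for $b\in B$, $r\in R$ and distinct $u,u'\in U$. Their normals span $\R^d$. The cost of a fixed matching is nonnegative and affine on each cell of their arrangement. Hence some vertex of the arrangement is an optimal translation.

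We also use a standard consequence of range trees~\cite{BCKO}.

\begin{fact}\label{fact:cover}
Given $\tau$ and sets $B,R$ of total size $k$, we can compute in time $\tOh(k)$ triples $(B',R',u)$ with the following properties. The sets $B'\times R'$ cover $B\times R$, we have $\|r-b-\tau\|=u\cdot(r-b-\tau)$ on $B'\times R'$, and each point occurs in polylogarithmically many triples.
\end{fact}

Indeed, $u$ attains the norm of $r-b-\tau$ if and only if $(u-u')\cdot r\ge(u-u')\cdot(b+\tau)$ for all $u'\in U$. This is a dominance condition in constant dimension.

\subsection{Algorithm for Point Sets}

Every vertex lies on a line in which $d-1$ of the hyperplanes intersect. There are $\Oh((mn)^{d-1})$ such lines, and each has an integer direction vector with bounded entries. So Theorem~\ref{thm:alg} follows from the next lemma.

\begin{lemma}\label{lem:line}
Let $\tau(t)=\tau_0+ta$, where $a\ne0$ is an integer vector with entries $\Oh(1)$. Then $\min_t\EMD(B+\tau(t),R)$ can be computed in time $\tOh(m^2n)$.
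\end{lemma}

We run a parametric simplex method on the strongly feasible bases of~\cite{Cun,BGK}. We count pivots through integer slopes, in the spirit of Karp and Orlin~\cite{KO}.

Each cost $c_{br}(t)=\|r-b-\tau(t)\|$ is convex and has $\Oh(1)$ linear pieces, with integer slopes of size $\Oh(1)$. We call the $\Oh(mn)$ breakpoints \emph{kinks}. The cost of every matching is minimized at a kink, so it suffices to sweep from the first kink to the last. We may assume $n>m$, by adding a red point so far away that no optimal matching uses it during the sweep.

\paragraph{States.}
A \emph{state} consists of an injection $\phi\colon B\to R$ and a map $\psi\colon B\to R$ such that the arcs $\phi(b)\to b$ and $b\to\psi(b)$ form no directed cycle. These arcs form a forest directed towards its roots, which are the unmatched red points. Define potentials $y$, which are functions of $t$, by $y(r)=0$ at the roots and $y(b)-y(r)=c_{br}$ on the edges of the forest. Let $F=\sum_bc_{b\phi(b)}$. The \emph{certificates} are the functions
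\[
c_{br}+y(r)-y(b)\quad(b\in B,\ r\in R)\qquad\text{and}\qquad y(r)\quad(r\in\phi(B)).
\]
The state is \emph{valid} at time $t$ if all certificates are nonnegative at $t$. Then $\phi$ is optimal, because every matching costs at least $\sum_by(b)-\sum_ry(r)=F$.

To initialize, compute an optimal $\phi$ by the Hungarian method in time $\Oh(m^2n)$. Give the arcs $b\to r$ with $r\ne\phi(b)$ length $c_{br}$, and the arcs $\phi(b)\to b$ length $-c_{b\phi(b)}$. By optimality, there is no negative cycle and no negative path from a red point to an unmatched red point. So a shortest-path forest towards the unmatched red points is a valid state. We find it by $\Oh(m)$ rounds of Bellman--Ford, in time $\Oh(m^2n)$.

\paragraph{Events.}
We increase $t$ until we reach a kink, where we record $F(t)$, or until some certificate $g$ is zero and has negative right derivative. In the latter case we perform one of three pivots.
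\begin{enumerate}
\item[(i)] $g=c_{br}+y(r)-y(b)$, and the path from $r$ to its root avoids $b$. Set $\psi(b)=r$. This leaves $F$ unchanged and adds $g$ to the potentials of $b$ and its descendants.
\item[(ii)] $g=c_{br}+y(r)-y(b)$, and the path from $r$ begins $r=r_1,b_1,\dots,r_k,b_k=b$. Swap $\phi(b_i)$ and $\psi(b_i)$ for all $i<k$, and set $\phi(b)=r$. This reroots the subtree of $r_k$ at $r$ and attaches it to $b$. The potentials in that subtree change by $-g$.
\item[(iii)] $g=y(r)$. Swap $\phi(b')$ and $\psi(b')$ for all blue points $b'$ on the path from $r$ to its root. This makes $r$ the root of its tree. The potentials in that tree change by $-g$.
\end{enumerate}
In (ii) and (iii), summing along the path shows that $F$ changes by $+g$. Since $g$ vanishes at the current time, the state stays valid in all three cases.

\paragraph{Counting events.}
Let $\Psi$ be the right derivative of $2mF+\sum_by(b)$ at the current time. The function $F$ and each $y(b)$ are signed sums of $\Oh(m)$ distinct edge costs. Therefore $|\Psi|=\Oh(m^2)$, and each kink increases $\Psi$ by $\Oh(m)$. So the total decrease of $\Psi$ is $\Oh(m^2n)$.

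At a pivot, $g$ has slope at most $-1$. Hence a pivot of type (i) decreases $\Psi$ by at least the number of blue points in the subtree of $b$. A pivot of type (ii) or (iii) decreases it by at least $2m-m=m$. There are thus $\Oh(mn)$ pivots of types (ii) and (iii), and the subtrees in pivots of type (i) have total size $\Oh(m^2n)$. This argument also covers simultaneous events, so we need no general position assumption.

\paragraph{Finding the next event.}
Kinks and pivots of types (ii) and (iii) divide the sweep into $\Oh(mn)$ \emph{phases}. Within a phase, $\phi$ is fixed and all edge costs are linear. Let $t^\circ$ lie strictly between the current time and the next kink. If $u$ attains the norm of $r-b-\tau(t^\circ)$, then it does so throughout the phase.

Fix $b$ and $u$, and consider the unmatched points $r$ for which $u$ attains this norm. Their certificates with $b$ differ by constants, so only a point minimizing $u\cdot r$ matters. We find it in time $\tOh(1)$ in a range tree on $R$ that stores minima over the unmatched points. Each pivot of type (iii) causes two updates to this tree. At the start of a phase, we collect these $\Oh(m)$ points together with $\phi(B)$. We apply Fact~\ref{fact:cover} to $B$ and the collected points at $\tau(t^\circ)$.

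For a triple $(B',R',u)$, the smallest certificate is
\[
\min_{r\in R'}\bigl(y(r)+u\cdot r\bigr)-\max_{b\in B'}\bigl(y(b)+u\cdot(b+\tau(t))\bigr).
\]
This is a lower envelope of lines minus an upper envelope of lines, so it is concave in $t$. We store both envelopes in the structure of Overmars and van Leeuwen~\cite{OL}, which supports insertions, deletions and searches in polylogarithmic time. A nested binary search finds, in time $\tOh(1)$, the last time at which the difference is nonnegative and the pair that attains it just afterwards. A priority queue holds these events for all triples, along with the events of the $m$ certificates $y(r)$.

Setting up a phase takes time $\tOh(m)$. Traversing the subtree of $b$ distinguishes type (i) from type (ii). A pivot of type (i) takes time $\tOh(1)$ per point of that subtree, since each point occurs in $\tOh(1)$ envelopes. The total time is $\tOh(m^2n)$. This proves Lemma~\ref{lem:line} and Theorem~\ref{thm:alg}. \qed

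\subsection{Algorithm for Weighted Point Sets}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weighted}]
We try all $\Oh(n^{2d})$ vertices $\tau$ of the arrangement. Their coordinates have bounded denominators and $\Oh(L)$ bits. For each $\tau$, apply Fact~\ref{fact:cover} to the distinct points. For each triple $(B',R',u)$, create a node with an arc of cost $-u\cdot(b+\tau)$ from every $b\in B'$ and an arc of cost $u\cdot r$ to every $r\in R'$. Blue points supply their masses. Each red point has an arc to a common sink, with capacity equal to its mass.

This graph has $\tOh(n)$ arcs, and its minimum-cost flow has cost $\EMD(B+\tau,R)$. Van den Brand et al.~\cite{flow} compute a minimum-cost flow on $k$ arcs with $\Oh(L')$-bit integer data deterministically in time $k^{1+o(1)}L'^2$. After clearing denominators, each vertex therefore takes time $n^{1+o(1)}L^{\Oh(1)}$.
\end{proof}

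\end{document}
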